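\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R^n}
\newcommand{\M}{\mathfrak M^+}
\newcommand{\E}{\mathcal E^+}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Harmonic measure and thinness at infinity]{Inner harmonic measure and thinness at infinity via envelopes of Riesz potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zorii's theorem on inner $\alpha$-thinness at infinity of an arbitrary set $A\subset\R$. The theorem characterizes the existence of the inner equilibrium measure of $A$, identifies its Kelvin transform with an inner $\alpha$-harmonic measure, and evaluates the total mass of $\e_y^A$. The proof works with the upper envelope of the potentials that are generated on $A$ and lie below a given function. This envelope always exists, and it commutes with the Kelvin transformation by its very definition. The theorem then reduces to asking whether one measure has an atom at the centre of inversion. No theory of balayage, no Wiener test, and no completeness theorem in the energy norm is assumed. The same envelope yields the accompanying theorems on finite energy, vague continuity, integral representation, supports, $K_\sigma$-subsets, and exhaustions.
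\end{abstract}

\subjclass[2010]{Primary 31C15}
\keywords{Riesz potential, inner balayage, inner equilibrium measure, Kelvin transform, thinness at infinity}
\maketitle

\section{Introduction and preliminaries}

We first list the classical facts on which the proof rests and recall the inner notions studied by Zorii \cite{Z1,Z2}. We then compare our argument with the earlier ones. Throughout,
\[n\geqslant3,\qquad 0<\alpha\leqslant2,\qquad p:=n-\alpha.\]

\subsection{Classical facts about Riesz potentials}\label{s-facts}
Let $\M$ be the cone of positive Radon measures $\mu$ on $\R$ with $\int(1+|x|)^{-p}\,d\mu(x)<\infty$. By a \emph{potential} we mean a function
\[\kappa\mu(x):=\int|x-z|^{-p}\,d\mu(z),\qquad\mu\in\M.\]
Potentials are lower semicontinuous (l.s.c.), and $\int\kappa\mu\,d\nu=\int\kappa\nu\,d\mu$ by Tonelli's theorem. The energy $\|\mu\|^2:=\int\kappa\mu\,d\mu$ is vaguely l.s.c. Let $\E(A)$ consist of the measures of finite energy concentrated on $A$, and put $\E:=\E(\R)$. The inner capacity $c(A)$ is the supremum of $\|\sigma\|^{-2}$ over the probability measures $\sigma\in\E(A)$, with $\sup\varnothing=0$. A property holds \emph{n.e.\ on} $A$ if the points of $A$ where it fails form a set of inner capacity zero. Restricting measures to the exceptional set shows that
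\begin{quote}
\emph{a Borel property holds n.e.\ on $A$ if and only if it holds $\sigma$-a.e.\ for every $\sigma\in\E(A)$.}
\end{quote}
We use this without comment. A measure is \emph{$c$-absolutely continuous} if it vanishes on all compact sets of capacity zero.

Call a function $f$ \emph{admissible} if it is a potential or the constant $1$. We take four facts from Landkof's book \cite{L}.
\begin{itemize}
\item[(F1)] Potentials are finite n.e. If $\kappa\mu=\kappa\nu$ Lebesgue-a.e., then $\mu=\nu$ \cite[Section~III.1 and Theorem~1.12]{L}.
\item[(F2)] If $\sigma\in\E$, $f$ is admissible, and $\kappa\sigma\leqslant f$ $\sigma$-a.e., then $\kappa\sigma\leqslant f$ everywhere \cite[Theorems~1.27, 1.29]{L}.
\item[(F3)] If $(\kappa\nu_j)$ increases and is majorized by a potential, then its limit is a potential $\kappa\nu$, and $\nu_j\to\nu$ vaguely \cite[Theorem~3.9]{L}.
\item[(F4)] $c(A)=\sup\{\sigma(\R):\sigma\in\E(A),\ \kappa\sigma\leqslant1\}$. See \cite[p.~139]{L} for compact sets; both sides are suprema over the compact subsets of $A$.
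\end{itemize}

Given $y\in\R$, write $x^*:=y+(x-y)/|x-y|^2$ for $x\ne y$, and
\[A^*=A_y^*:=\{x^*:x\in A\setminus\{y\}\}.\]
If $\nu\in\M$ has no atom at $y$, its \emph{Kelvin transform} $\nu^*=\mathcal K_y\nu\in\M$ is the image of $|x-y|^{-p}\,d\nu(x)$ under $x\mapsto x^*$. The identity
\begin{equation}\label{inv}|x^*-z^*|=\frac{|x-z|}{|x-y|\,|z-y|}\end{equation}
gives
\begin{equation}\label{kel}\nu^{**}=\nu,\qquad\|\nu^*\|=\|\nu\|,\qquad\kappa\nu^*(x^*)=|x-y|^p\,\kappa\nu(x)\quad(x\ne y).\end{equation}

\subsection{Inner balayage and inner equilibrium measure}\label{s-def}
Let $A\subset\R$ be arbitrary. The \emph{inner balayage} $\mu^A$ of $\mu\in\M$ is the measure whose potential is the infimum of all potentials that are ${}\geqslant\kappa\mu$ n.e.\ on $A$. Its existence is not assumed here; it is part of Lemma~\ref{l-env}. With $1$ in place of $\kappa\mu$, the same definition gives the \emph{inner equilibrium measure} $\gamma_A\in\M$, which need not exist. Both measures are unique by (F1).

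The balayage $\e_y^A$ of the Dirac measure $\e_y$ is the \emph{inner $\alpha$-harmonic measure}. The sets of inner regular and inner irregular points are
\[A^r:=\{y:\e_y^A=\e_y\},\qquad A^i:=\overline A\setminus A^r.\]

\subsection{The results and earlier work}
Our object is Theorem~\ref{main} below. It comprises the main theorem of \cite{Z2} (Theorem~2.1 there) and the total mass formula (Theorem~2.5 and Corollary~2.6).\footnote{Numbers refer to the 2020 arXiv version of \cite{Z2}. The statements proved in this note are Zorii's; what we offer is the proofs.}

The proof in \cite{Z2} is a deduction from the theory developed in \cite{Z1}. That theory follows Cartan \cite{Ca}. It builds $\mu^A$ in three stages, starting from orthogonal projections onto strongly complete cones. It then repairs and extends Landkof's criterion \cite[Theorem~5.1]{L} for the existence of $\gamma_A$, and derives a Wiener test at finite points, the Kelvin relation, and the equality $\kappa\gamma_A=1$ on $A^r$. All of these enter the proof in \cite{Z2}, where the total mass is computed separately for thin and non-thin sets. The later account \cite{Z3} refers back to the same proof, and we know of no other proof of the whole theorem.

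We use none of these results. Instead of minimizing over majorants, a class which may be empty, we maximize over minorants:
\begin{equation}\label{env}
\F_A(f):=\{\sigma\in\E(A):\kappa\sigma\leqslant f\},\qquad R^Af:=\sup_{\sigma\in\F_A(f)}\kappa\sigma.
\end{equation}
The function $u_A:=R^A1$ makes sense whether or not $\gamma_A$ exists. The Kelvin transformation maps $\F_A(1)$ onto $\F_{A^*}(\kappa\e_y)$, so no limit of transformed measures has to be taken. The resulting identity
\[u_A=\text{constant}+\text{potential}\]
decides all the qualitative assertions at once. The Wiener series is needed for nothing but its own criterion, and the total mass is $u_A(y)$ in every case.

Sections~\ref{s-fin}--\ref{s-ksigma} derive the other theorems of \cite{Z2} on harmonic, swept, and equilibrium measures from the same two lemmas. They are not needed for Theorem~\ref{main}.

\begin{remark}
The ingredients have a long history. Lemma~\ref{l-env} uses the variational method of Gauss and Frostman (see \cite{F} for a modern treatment) and exhaustion by compact sets, as in \cite{Ca,Z1}. The class $\F_A(1)$ is that of de la Vall\'ee Poussin, and related maximum problems for arbitrary sets are studied in \cite{Z4}. Passing between equilibrium and harmonic measures by inversion is due to M.~Riesz \cite{R}. Formula \eqref{rec} is the inner counterpart of the identity that defines outer balayage in \cite{BH}.

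Separating the atom at the pole is a familiar device in the theory of minimal thinness, and the alternative it produces is a zero-one law; compare \cite{H}. Condition (iii) below is the thinness of Kurokawa and Mizuta \cite{KM}, and the splitting over three adjacent annuli in Step~4 is a standard argument for Wiener-type conditions. Testing against one fixed measure in Sections~\ref{s-int} and~\ref{s-ksigma} imitates the use of strict potentials in \cite{BH}. It replaces the countable families of test functions of \cite{Z2,Z5}.
\end{remark}

\section{Criteria for thinness at infinity and the total mass of $\e_y^A$}

For $y\in\R$, $q>1$, and integers $k\geqslant0$, put
\[S_k:=\{x:q^k\leqslant|x-y|<q^{k+1}\},\qquad A_k:=A\cap S_k.\]

\begin{theorem}\label{main}
Let $A\subset\R$ be arbitrary. The following are equivalent, and in {\rm(iii)--(v)} it does not matter whether the condition is required for one or for every choice of $y$ and $q$.
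\begin{itemize}
\item[(i)] $\gamma_A$ exists.
\item[(ii)] There are $\nu\in\M$ and $\delta>0$ with $\kappa\nu\geqslant\delta$ n.e.\ on $A$.
\item[(iii)] $\sum_{k\geqslant1}q^{-kp}c(A_k)<\infty$.
\item[(iv)] $y$ is not inner regular for $A_y^*$.
\item[(v)] $\e_y^{A_y^*}$ is $c$-absolutely continuous.
\item[(vi)] $\e_x^A(\R)<1$ for some $x$; equivalently, for all $x$ in a set of positive capacity.
\end{itemize}
If they hold, then for every $y\in\R$,
\begin{equation}\label{concl}\e_y^{A_y^*}=\mathcal K_y\gamma_A\qquad\text{and}\qquad\e_y^A(\R)=\kappa\gamma_A(y).\end{equation}
If they fail, then $\e_y^A(\R)=1$ for every $y\in\R$.
\end{theorem}

A set satisfying (i)--(vi) is called (inner) \emph{$\alpha$-thin at infinity}.

\subsection{Two lemmas on the envelope}

\begin{lemma}\label{l-env}
Let $A$ be arbitrary and $f$ admissible.
\begin{itemize}
\item[(a)] There are $\sigma_j\in\F_A(f)$, supported by compact subsets of $A$, such that $\kappa\sigma_j\uparrow R^Af$ everywhere.
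\item[(b)] $R^Af=f$ n.e.\ on $A$.
\item[(c)] If some potential is ${}\geqslant f$ n.e.\ on $A$, then $R^Af$ is the least such potential, and its measure is supported by $\overline A$.
\end{itemize}
In particular, $\mu^A$ exists for every $\mu\in\M$, and $\kappa\mu^A=R^A(\kappa\mu)$.
\end{lemma}

\begin{proof}
Let $\mathfrak K$ be the family of compact sets $K\subset A$ such that $f|_K$ is finite and continuous. It is closed under finite unions. For $K\in\mathfrak K$, consider
\[G(\sigma):=\|\sigma\|^2-2\int f\,d\sigma\]
on the positive measures on $K$. This functional is vaguely l.s.c. The masses in $\{G\leqslant0\}$ are bounded, because the kernel has a positive lower bound on $K\times K$. Hence $G$ has a minimizer $\sigma_K\in\E(K)$. Comparing it with $\sigma_K+s\tau$ and with $s\sigma_K$, $s>0$, we get
\[\int(\kappa\sigma_K-f)\,d\tau\geqslant0\quad\text{for all }\tau\in\E(K),\]
with equality for $\tau=\sigma_K$. Thus $\kappa\sigma_K\geqslant f$ n.e.\ on $K$, and $\kappa\sigma_K=f$ $\sigma_K$-a.e. By (F2), $\sigma_K\in\F_K(f)$. By (F2) again, $\kappa\tau\leqslant\kappa\sigma_K$ for all $\tau\in\F_K(f)$. So $\kappa\sigma_K$ increases with $K$. Put
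\[g:=\sup_{K\in\mathfrak K}\kappa\sigma_K\leqslant R^Af\leqslant f.\]

Let $\tau\in\E(A)$. By (F1) and Lusin's theorem, $\tau$ is concentrated on the union of an increasing sequence $(L_i)\subset\mathfrak K$. Therefore $g=f$ $\tau$-a.e. If moreover $\tau\in\F_A(f)$, then $\kappa\tau=\lim_i\kappa(\tau|_{L_i})\leqslant g$. This proves $g=R^Af$ and (b).

By the Lindel\"of property, the supremum of a family of l.s.c.\ functions on $\R$ equals that of a countable subfamily. Since $\mathfrak K$ is directed, (a) follows. Finally, if $\kappa\nu\geqslant f$ n.e.\ on $A$, then $\kappa\sigma_j\leqslant\kappa\nu$ $\sigma_j$-a.e., hence everywhere. Now (F3) and (b) give (c).
\end{proof}

The function $R^{\R}1$ is translation invariant, so it is identically $1$ by (b). By (a), every admissible $f$ is therefore an increasing limit of potentials $\kappa\theta_l$. The numbers $\int\kappa\theta_l\,d\tau_i=\int\kappa\tau_i\,d\theta_l$ increase in both indices whenever $(\kappa\tau_i)$ increases. Consequently,
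\begin{equation}\label{mono}\kappa\tau_i\uparrow\kappa\tau\quad\Longrightarrow\quad\int f\,d\tau_i\uparrow\int f\,d\tau.\end{equation}

\begin{lemma}\label{l-rec}
For arbitrary $A$, admissible $f$, and $\mu\in\M$,
\begin{equation}\label{rec}\int f\,d\mu^A=\int R^Af\,d\mu.\end{equation}
\end{lemma}

\begin{proof}
Choose $\sigma_j,\tau_i\in\E(A)$ with $\kappa\sigma_j\uparrow R^Af$ and $\kappa\tau_i\uparrow\kappa\mu^A$. The numbers $a_{ij}:=\int\kappa\sigma_j\,d\tau_i=\int\kappa\tau_i\,d\sigma_j$ increase in both indices. By Lemma~\ref{l-env}(b),
\[\lim_ja_{ij}=\int f\,d\tau_i,\qquad\lim_ia_{ij}=\int\kappa\mu\,d\sigma_j=\int\kappa\sigma_j\,d\mu.\]
In view of \eqref{mono}, the two iterated limits are the two sides of \eqref{rec}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Recall that $u_A=R^A1\leqslant1$.

\emph{Step 1: {\rm(i)}$\iff${\rm(ii)}.} If (i) holds, the class of potentials defining $\gamma_A$ is nonempty, which gives (ii). If (ii) holds, Lemma~\ref{l-env}(c) shows that $\gamma_A$ exists and $\kappa\gamma_A=u_A$.

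\emph{Step 2: {\rm(ii)}$\iff${\rm(iv)}$\iff${\rm(v)}.} Fix any $y$, and put $\beta:=\e_y^{A^*}$. Measures of finite energy have no atoms, and $\kappa\e_y(x^*)=|x-y|^p$. Hence, by \eqref{kel}, the map $\sigma\mapsto\sigma^*$ is a bijection of $\F_A(1)$ onto $\F_{A^*}(\kappa\e_y)$.\footnote{The inequality $\kappa\sigma\leqslant1$ extends from $\R\setminus\{y\}$ to $y$ by lower semicontinuity.} Taking suprema, we obtain
\begin{equation}\label{key}\kappa\beta(x^*)=|x-y|^p\,u_A(x),\qquad x\ne y.\end{equation}
Write $\beta=t\e_y+\rho$ with $\rho(\{y\})=0$. Then \eqref{key} reads
\begin{equation}\label{dec}u_A=t+\kappa\rho^*\quad\text{on }\R\setminus\{y\}.\end{equation}

Suppose that (ii) fails. Since $\kappa\rho^*=1-t$ n.e.\ on $A$, we must have $t\geqslant1$. As $u_A\leqslant1$, this forces $t=1$ and $\rho=0$. So $\beta=\e_y$, and (iv) and (v) fail. Also $u_A=1$ off $y$. Since $y$ was arbitrary,
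\begin{equation}\label{one}u_A\equiv1\quad\text{if (ii) fails}.\end{equation}

Suppose that (ii) holds. Then $\kappa\gamma_A=u_A$ is bounded, so $\gamma_A$ has no atoms. By \eqref{key}, \eqref{kel}, and (F1), $\beta=\gamma_A^*$. This is the first formula in \eqref{concl}, and it shows that $\beta(\{y\})=0$, whence (iv). Since $\kappa\beta\leqslant\kappa\e_y$, the restriction of $\beta$ to any compact set not containing $y$ has finite energy. This gives (v).

\emph{Step 3: the total mass and {\rm(vi)}.} Lemma~\ref{l-rec} with $f=1$ and $\mu=\e_x$ says that
\begin{equation}\label{mass}\e_x^A(\R)=u_A(x)\quad\text{for all }x\in\R.\end{equation}
If (ii) fails, this equals $1$ by \eqref{one}. If (ii) holds, it equals $\kappa\gamma_A(x)$. In that case $\beta\ne\e_y$, so \eqref{key} and (F1) show that $u_A<1$ on a Borel set of positive Lebesgue measure, hence of positive capacity.

\emph{Step 4: {\rm(ii)}$\iff${\rm(iii)}.} Fix any $y$ and $q$. Assume (iii). Choose $m$ with $\sum_{k\geqslant m}q^{-kp}c(A_k)<1$, and put $T:=\bigcup_{k\geqslant m}A_k$. For $\sigma\in\F_T(1)$, (F4) gives
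\[\kappa\sigma(y)\leqslant\sum_{k\geqslant m}q^{-kp}\sigma(S_k)\leqslant\sum_{k\geqslant m}q^{-kp}c(A_k).\]
So $u_T(y)<1$, and $\gamma_T$ exists by \eqref{one}. Then $\nu:=\gamma_T+\e_y$ satisfies (ii) for $A$, with $\delta=q^{-mp}$.

Conversely, let $\gamma_A$ exist, and put $\widetilde S_k:=S_{k-1}\cup S_k\cup S_{k+1}$ for $k\geqslant1$. If $x\in S_k$ and $z\notin\widetilde S_k$, then
\[|x-z|\geqslant(1-q^{-1})\max\{q^k,|z-y|\}.\]
By dominated convergence, $\int\max\{q^k,|z-y|\}^{-p}\,d\gamma_A(z)\to0$. So for large $k$, the part of $\gamma_A$ outside $\widetilde S_k$ has potential at most $1/2$ on $S_k$. Hence $\kappa(\gamma_A|_{\widetilde S_k})\geqslant1/2$ n.e.\ on $A_k$. Integrating against $\sigma\in\F_{A_k}(1)$, we get
\[\tfrac12\,\sigma(\R)\leqslant\int_{\widetilde S_k}\kappa\sigma\,d\gamma_A\leqslant\gamma_A(\widetilde S_k).\]
By (F4),
\begin{equation}\label{ann}c(A_k)\leqslant2\gamma_A(\widetilde S_k)\quad\text{for all large }k.\end{equation}
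Bounded sets have finite capacity, and
\[\sum_{k\geqslant1}q^{-kp}\gamma_A(\widetilde S_k)\leqslant3q^{2p}\int_{|z-y|\geqslant1}|z-y|^{-p}\,d\gamma_A(z)<\infty.\]
Thus (iii) holds, and the theorem is proved.\qed

\subsection{Harmonic measures of finite energy}\label{s-fin}
The next result is \cite[Theorem~2.8]{Z2}.

\begin{theorem}\label{t-fin}
For arbitrary $A$, $y$, and $q>1$, the following are equivalent.
\begin{itemize}
\item[(i$_1$)] $c(A)<\infty$.
\item[(ii$_1$)] $\sum_{k\geqslant1}c(A_k)<\infty$.
\item[(iii$_1$)] $\e_y^{A_y^*}$ has finite energy.
\item[(iv$_1$)] $\sum_{k\geqslant1}q^{2kp}c(A_k^*)<\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{inv}, $q^{-2p}c(A_k)\leqslant q^{2kp}c(A_k^*)\leqslant c(A_k)$, so (ii$_1$)$\iff$(iv$_1$). Each of (i$_1$) and (ii$_1$) implies (iii), and (iii$_1$) implies (iv). We may therefore assume that $\gamma_A$ exists. For $\sigma\in\F_A(1)$,
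\[\sigma(\R)=\int\kappa\gamma_A\,d\sigma=\int\kappa\sigma\,d\gamma_A\leqslant\|\gamma_A\|^2,\]
with equality in the limit along the sequence of Lemma~\ref{l-env}(a). By (F4), \eqref{mono}, \eqref{kel}, and \eqref{concl},
\begin{equation}\label{cap}c(A)=\gamma_A(\R)=\|\gamma_A\|^2=\|\e_y^{A_y^*}\|^2.\end{equation}
Hence (i$_1$)$\iff$(iii$_1$), and (i$_1$) implies (ii$_1$) by \eqref{ann}. Finally, (F4) gives $c(A)\leqslant c(\{|x-y|<q\})+\sum_{k\geqslant1}c(A_k)$, so (ii$_1$) implies (i$_1$).
\end{proof}

By \eqref{env}, $\e_y^{A\setminus\{y\}}=\e_y^A$. So Theorems~\ref{main} and~\ref{t-fin}, applied to $A_y^*$, show that $\e_y^A$ is $c$-absolutely continuous exactly when $y\notin A^r$, and that it has finite energy exactly when $c(A_y^*)<\infty$.

\section{Vague continuity and integral representation}\label{s-int}

Put $d\lambda:=(1+|x|)^{-n-\alpha}\,dx$. If $0\leqslant\theta\leqslant C\lambda$, then $\kappa\theta$ is continuous, since the density of $\theta$ is bounded and integrable. Splitting the integral at $|z-x|=|x|/2$ shows that $\kappa\theta(x)=O((1+|x|)^{-p})$. In particular, $\int\kappa\theta\,d\mu<\infty$ for all $\mu\in\M$.

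We need one more classical fact \cite[Lemma~1.1]{L}: every $\varphi\in C_0^\infty(\R)$ is the potential of a continuous signed density of order $O(|x|^{-n-\alpha})$. Thus $\varphi=\kappa\theta_1-\kappa\theta_2$ with $0\leqslant\theta_i\leqslant C\lambda$, and Lemma~\ref{l-rec} gives
\begin{equation}\label{test}\int\varphi\,d\mu^A=\int(\kappa\theta_1^A-\kappa\theta_2^A)\,d\mu,\qquad\int\varphi\,d\e_y^A=\kappa\theta_1^A(y)-\kappa\theta_2^A(y).\end{equation}

The following theorem contains \cite[Theorems~3.1, 5.1, 5.2]{Z2}.

\begin{theorem}
Let $A$ be arbitrary.
\begin{itemize}
\item[(a)] The map $y\mapsto\e_y^A$ is vaguely continuous at each $z\notin A^i$.
\item[(b)] For every Borel set $E$, the function $y\mapsto\e_y^A(E)$ is Borel, and $\mu^A(E)=\int\e_y^A(E)\,d\mu(y)$ for all $\mu\in\M$.
\item[(c)] $A^r=\{\kappa\lambda^A=\kappa\lambda\}$. In particular, $A^r$ is Borel.
\end{itemize}
\end{theorem}

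\begin{proof}
(a) By \eqref{mass}, all the masses are at most $1$, so smooth test functions suffice. By \eqref{test}, we need only check that $\kappa\theta^A$ is continuous at $z$ when $0\leqslant\theta\leqslant C\lambda$. If $z\notin\overline A$, this holds because $z$ is outside the support of $\theta^A$. If $z\in A^r$, then \eqref{rec} gives $\kappa\theta^A(z)=\kappa\theta(z)$. An l.s.c.\ function is continuous wherever it touches a continuous majorant.

(b) By \eqref{test}, the assertion holds with $\varphi\in C_0^\infty(\R)$ in place of $1_E$. It extends to open sets by monotone convergence, to bounded Borel sets by Dynkin's lemma, and to all Borel sets by monotone convergence.

(c) By \eqref{rec}, $\kappa\lambda^A(y)=\int\kappa\e_y^A\,d\lambda\leqslant\int\kappa\e_y\,d\lambda=\kappa\lambda(y)<\infty$. Equality means that $\kappa\e_y^A=\kappa\e_y$ Lebesgue-a.e., that is, $y\in A^r$.
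\end{proof}

\section{Supports}

For completeness we include \cite[Theorems~4.1, 4.2]{Z2}. The minimum principle argument is the one used there for $\gamma_A$; it applies directly to $\e_y^A$ as well. The hypotheses are those of \cite{Z2}. Every open set that meets $A$ does so in a set of positive inner capacity. If $\alpha=2$, then in addition $c(A^i)=0$ and $D:=\R\setminus\overline A$ is a domain.

\begin{theorem}
Let $(f,\nu)$ be either $(\kappa\e_y,\e_y^A)$ with $y\notin A^r$, or $(1,\gamma_A)$ with $A$ $\alpha$-thin at infinity. Then $\kappa\nu<f$ off $\overline A$. The support $S(\nu)$ is $\overline A$ if $\alpha<2$, and $\partial D$ if $\alpha=2$.
\end{theorem}

\begin{proof}
We know that $\nu$ has no atoms and that $S(\nu)\subset\overline A$. The function $w:=f-\kappa\nu\geqslant0$ does not vanish Lebesgue-a.e., by (F1) or by Step~3. Since $w=0$ n.e.\ on $A$, an open set on which $w>0$ cannot meet $\overline A$.

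Let $\alpha<2$. For $x\notin S(\nu)$ and small $r$, Riesz's mean value inequality \cite[Section~I.6]{L} bounds $w(x)$ from below by the integral of $w$ against a density that is strictly positive on $\{|z-x|>r\}$. Hence $w>0$ off $S(\nu)$, and so $S(\nu)=\overline A$.

Let $\alpha=2$. By \eqref{rec}, $\kappa\nu=f$ on $A^r$, hence Lebesgue-a.e.\ on $\overline A$. So $w\not\equiv0$ on $D$. Being superharmonic off $S(\nu)$, $w$ is strictly positive on the component of $\R\setminus S(\nu)$ that contains $D$. This component is therefore $D$ itself, whence $\partial D\subset S(\nu)$. On the interior of $\overline A$ we have $\Delta\kappa\nu=\Delta f$ in the sense of distributions. As $\nu$ has no atoms, it vanishes there.
\end{proof}

\section{Reduction to a $K_\sigma$-subset, and exhaustions}\label{s-ksigma}

The last two results are \cite[Theorems~6.1, 6.3]{Z2} and \cite[Theorems~7.1, 7.2]{Z2}, respectively.

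\begin{theorem}
Every $A\subset\R$ contains a $K_\sigma$-set $A_0$ such that $\mu^{A_0}=\mu^A$ for all $\mu\in\M$. Moreover, $(A_0)^r=A^r$, and $\gamma_{A_0}=\gamma_A$ whenever $\gamma_A$ exists.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{l-env}(a) to $f=\kappa\lambda$, and let $A_0$ be the union of the supports of the $\sigma_j$. Then $\kappa\lambda^{A_0}=\kappa\lambda^A$. For any $\mu\in\M$ we have $\kappa\mu^{A_0}\leqslant\kappa\mu^A$, while by \eqref{rec},
\[\int\kappa\mu^{A_0}\,d\lambda=\int\kappa\lambda^{A_0}\,d\mu=\int\kappa\lambda^A\,d\mu=\int\kappa\mu^A\,d\lambda<\infty.\]
So $\mu^{A_0}=\mu^A$ by (F1). Taking $\mu=\e_y$ gives $(A_0)^r=A^r$ and, by \eqref{mass}, $u_{A_0}=u_A$.
\end{proof}

\begin{theorem}
Let $A$ be arbitrary, and let universally measurable sets $U_k$ increase to $\R$. Let $(\nu_k,\nu)$ be either $(\mu^{A\cap U_k},\mu^A)$ with $\mu\in\M$, or $(\gamma_{A\cap U_k},\gamma_A)$ with $A$ $\alpha$-thin at infinity. Then $\kappa\nu_k\uparrow\kappa\nu$ everywhere, and $\nu_k\to\nu$ vaguely. If $\mu\in\E$, respectively $c(A)<\infty$, then also $\|\nu-\nu_k\|\to0$.
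\end{theorem}

\begin{proof}
If $\sigma\in\F_A(f)$, then $\sigma|_{U_k}\in\F_{A\cap U_k}(f)$ and $\kappa(\sigma|_{U_k})\uparrow\kappa\sigma$. Hence $R^{A\cap U_k}f\uparrow R^Af$, and (F3) gives the vague convergence. Under the extra hypothesis $\nu$ has finite energy, by $\|\mu^A\|^2\leqslant\int\kappa\mu\,d\mu^A\leqslant\|\mu\|^2$ or by \eqref{cap}. Since $\|\nu_k\|^2\leqslant\int\kappa\nu\,d\nu_k=\int\kappa\nu_k\,d\nu$, we conclude that
\[\|\nu-\nu_k\|^2\leqslant\int(\kappa\nu-\kappa\nu_k)\,d\nu\to0.\qedhere\]
\end{proof}

\end{document}
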